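\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Short Proofs of Heath-Brown's Bounds for $\ell$-Torsion in Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heath-Brown has bounded the $\ell$-torsion in the class group of a
quadratic or cubic field, given weak information about a Dirichlet
$L$-function near $s=1$. We give short proofs of his two main theorems,
and of their consequences for smooth discriminants. The quadratic case
comes from Jensen's inequality, and the cubic case from looking at
$L'/L$ on the real axis.
\end{abstract}

\section{Introduction}
Let $K$ be a number field of degree $n=2$ or $3$, and put
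$D=|\Delta_K|$, where $\Delta_K$ is the discriminant. Given a prime
$\ell$, let $h_\ell(K)$ count the elements of the class group $\Cl(K)$
that are killed by $\ell$. Landau \cite{Landau} proved that the class
number $h$ and the regulator $R$ satisfy
\begin{equation}\label{hR}
hR\ll D^{1/2}(\log D)^{n-1},
\end{equation}
and the same estimate follows for $h_\ell(K)$. Assuming the Generalized
Riemann Hypothesis, Ellenberg and Venkatesh \cite{EV} improved this to
\begin{equation}\label{goal}
h_\ell(K)\ll_{\ell,\ep} D^{1/2-1/(2\ell(n-1))+\ep}.
\end{equation}
Heath-Brown \cite[Theorems 4 and 5]{HB} found that much weaker
hypotheses suffice, and that these can be verified when $\Delta_K$ is
smooth. Our purpose is to prove his results more simply.

Two later developments are relevant. Lemke Oliver and Zaman
\cite[Theorem 2]{LOZ} give a version of Heath-Brown's Mellin transform
argument for fields of any degree. It assumes a bound on the whole
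critical line, and so does not yield the local statements considered
here. More recently a preprint of OpenAI \cite{OAI} asserts that
Dirichlet $L$-functions have no zeros with $\re s>7/8$. Frei, Sofos and
Widmer \cite{FSW} apply such half-planes to class groups, and note that
Heath-Brown's Theorem 5 then gives (\ref{goal}) for every cubic field.
A zero-free half-plane lies far deeper than anything used below.

We call an integral ideal of $K$ \emph{admissible} if it is coprime to
$\Delta_K$ and is not divisible by any rational prime. Throughout the
paper we set
\[x=\tfrac14 D^{1/(2\ell(n-1))},\qquad
M=\#\{I\mbox{ admissible}:N(I)\le x\}.\]
\begin{lemma}\label{ideals}
We have $Mh_\ell(K)\ll hR$.
\end{lemma}
This is essentially the lemma of Ellenberg and Venkatesh
\cite[Lemma 2.3]{EV}, which goes back to Soundararajan \cite{Sound} in
the imaginary quadratic case. The idea of allowing composite ideals is
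Heath-Brown's. A complete proof is included in Section \ref{QF}. In view
of (\ref{hR}), the bound (\ref{goal}) will follow whenever we can show,
for large $D$, that
\begin{equation}\label{many}
M\gg x^{1-\ep}.
\end{equation}
\bigskip

We attach a primitive character $\chi$, of conductor $q\le D$, to the
field $K$. If $K$ is quadratic or cyclic cubic then $\chi$ is a
character of order $n$ belonging to $K$, and the function
\[G(s)=\zeta_K(s)/\zeta(s)\]
is $L(s,\chi)$ or $L(s,\chi)L(s,\overline\chi)$ respectively. If $K$ is a
non-cyclic cubic field then $\chi$ is the character of
$\mathbb{Q}(\sqrt{\Delta_K})$. The first main result is as follows.
\begin{theorem}\label{QT}
Fix a prime $\ell$, and real numbers $\theta,\xi$ with
\[0<\theta<\tfrac12,\qquad 0<\xi<\frac{\theta-\theta^3}{2\ell(n-1)}.\]
Let $K$ be a quadratic or cyclic cubic field for which
$G(\sigma+it)\ll D^\xi$ whenever $\sigma\ge1-\theta$ and $|t|\le1$.
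Then (\ref{goal}) holds for every $\ep>0$. The implied constant depends
also on $\theta$, $\xi$ and the constant in the hypothesis. It is
ineffective when $n=2$ and effective when $n=3$.
\end{theorem}
Since $\theta-\theta^3>\theta-\theta^2/2$, the case $n=2$ contains
\cite[Theorem 4]{HB}. The proof given there evaluates a
Gaussian-weighted count of ideals by contour integration, and then
removes the weight by three separate tail estimates. We do not evaluate
any counting function. We apply Jensen's inequality to the tail of the
generating series for admissible ideals, and find at once that $G(1)$
would be too small if (\ref{many}) failed. The different treatment of
the two halves of a circle is suggested by Newman's proof \cite{Newman}
of the Prime Number Theorem.
\bigskip

The second main result is \cite[Theorem 5]{HB}.
\begin{theorem}\label{CT}
To each prime $\ell$ and each $\ep>0$ there corresponds an effective
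constant $C(\ell,\ep)\ge1$ for which the following is true. Let $K$ be a
cubic field, and let $C(\ell,\ep)\le\vartheta\le\log D$. Assume that the
disc $|s-1|\le\vartheta/\log D$ is free of zeros of $L(s,\chi)$, except
that real zeros are permitted when $\chi$ is quadratic. Then
(\ref{goal}) holds, and the implied constant is effective.
\end{theorem}
Heath-Brown finds suitable primes of size nearly $x$. This takes an
explicit formula with a localized weight, and Linnik's density lemma.
Our observation is that the primes need not be localized. A good supply
at any sufficiently small power of $x$ will do, because we may multiply
them together. Such a supply can be read off from the partial fraction
formula for $L'/L$ at two real points.

For cubic fields one may assume a bound for $L(s,\chi)$ instead.
\begin{theorem}\label{LT}
There is an effective absolute constant $c_0>0$ with the following
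property. Fix a prime $\ell$, and let $0<\theta<1$ and
$0<\xi\le c_0\theta/\ell$. Let $K$ be a cubic field for which
$L(\sigma+it,\chi)\ll D^\xi$ whenever $\sigma\ge1-\theta$ and $|t|\le1$.
Then (\ref{goal}) holds for every $\ep>0$. The implied constant is
effective, with the same dependencies as in Theorem \ref{QT}.
\end{theorem}
This corresponds to \cite[Corollary 7]{HB}, in which the permitted range
for $\xi$ depends on $\ep$. Our proof does not require the zero-free
region \cite[Theorem 6]{HB}, to which the last section of that paper is
devoted.
\bigskip

We can now deduce the unconditional results
\cite[Theorems 10 and 11]{HB}.
\begin{theorem}\label{smooth}
For each prime $\ell$ there is an effective $\kappa(\ell)>0$ such that
(\ref{goal}) holds, for every $\ep>0$, whenever $K$ is quadratic or cubic
and no prime factor of $D$ exceeds $D^{\kappa(\ell)}$. The implied
constant is effective in the cubic case. For quadratic fields one may
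take $\kappa(5)=1/100$.
\end{theorem}
We should point out that Corollary 7 and Theorem 11 of \cite{HB} are
printed with the exponent $1/2-1/(2\ell)$ for cubic fields. They are
derived from Theorem 5 of that paper, which gives $1/2-1/(4\ell)$. We
take the latter to be what was intended, and claim no more.

As in \cite{HB}, the input for Theorem \ref{smooth} is the character sum
estimate of Graham and Ringrose \cite[Theorem 5]{GR}. We use it in the
following form, for which see also \cite[Section 12.5]{IK} and
\cite[Section 1]{CGZ}. \emph{For each $a>0$ there are effective constants
$b>0$ and $\theta\in(0,\tfrac12)$ such that, if $\psi$ is primitive to a
square-free modulus $q'>1$ with no prime factor above $q'^{\,b}$, then the
sum of $\psi$ over any $X\ge q'^{\,a}$ consecutive integers is
$O_a(X^{1-\theta})$, with an effective constant.}

Take $\kappa=ab/2$. Then for large $D$ we have
\begin{equation}\label{cs}
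S(X):=\sum_{m\le X}\chi(m)\ll X^{1-\theta}D^{a\theta}\qquad(X\ge1).
\end{equation}
Indeed, if $q\le D^a$ this follows from $|S(X)|\le\min(X,q)$. Otherwise
we write $q=q_0q'$, where $q_0\mid72$ and $q'$ is square-free and coprime
to $6$, and we split the sum into classes modulo $q_0$. Each class gives
the sum of a primitive character modulo $q'$ over an interval. Since
$D^\kappa\le q'^{\,b}$ the quoted estimate applies, except to intervals
shorter than $q'^{\,a}$, where the trivial bound suffices. By partial
summation, using (\ref{cs}) for $X\le D^2$ and $|S(X)|\le D$ thereafter,
we obtain
\[L(\sigma+it,\chi)\ll D^{a\theta}\log D
\qquad(\sigma\ge1-\theta,\ |t|\le1).\]
Thus Theorem \ref{QT} or Theorem \ref{LT} applies with $\xi=2a\theta$,
provided that $a$ is small enough in terms of $\ell$.

For the numerical value we use the explicit form of
\cite[Theorem 5]{GR}, with $k=15$. Let $Q=2^{18}-2$, and let $p$ be the
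largest prime factor of $q$. For quadratic $\chi$ that result gives
$S(X)\ll_\ep X^{1-18/Q}q^{1/Q+\ep}p^{137/(2Q)}$. When $p\le D^{1/100}$ we
may therefore take $\theta=18/Q$ and $\xi=1.7/Q<(\theta-\theta^3)/10$.
This covers the value $1/343$ given in \cite{HB}.

\section{Quadratic Fields --- Proof of Theorem \ref{QT}}\label{QF}
We first prove Lemma \ref{ideals}, by putting the argument of \cite{EV}
into classical language. For $\alpha\in K^\times$, with conjugates
$\alpha^{(i)}$, define
\[\lambda(\alpha)=
\big(\log|\alpha^{(i)}|-\tfrac1n\log|N(\alpha)|\big)_{1\le i\le n}.\]
These vectors span a real space $V$, to which we give the maximum norm.
The units map onto a lattice in $V$ of covolume $O(R)$. (For imaginary
quadratic fields $V$ is a point, of volume $R=1$.)

There are $h/h_\ell(K)$ classes which are $\ell$-th powers. Hence there
is an ideal $B$ such that at least $Mh_\ell(K)/h$ of the ideals counted
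by $M$ satisfy $I^\ell=(\alpha_I)B$ for some $\alpha_I\in K^\times$. We
claim that the balls of radius $\tfrac12$ about the points
$\lambda(\alpha_I)$ embed disjointly in the torus
$V/\lambda(\mathcal{O}_K^\times)$. The lemma then follows on comparing
volumes.

To prove the claim, suppose that $\gamma$ generates $I^\ell J^{-\ell}$,
for two of our ideals $I,J$, and that $\|\lambda(\gamma)\|\le1$. It is
enough to show that $\gamma=\pm1$. If $\gamma$ is rational this is clear,
because $I^\ell$ and $J^\ell$ are admissible. If not, then
$1,\gamma,\ldots,\gamma^{n-1}$ are linearly independent, since $n$ is
prime. They all lie in $J^{-\ell(n-1)}$, and
$|\gamma^{(i)}|\le e(N(I)/N(J))^{\ell/n}$. A comparison of discriminants
therefore gives
\[\frac{D}{N(J)^{2\ell(n-1)}}\le
\prod_{i\ne j}|\gamma^{(i)}-\gamma^{(j)}|\le
(2e)^{n(n-1)}\left(\frac{N(I)}{N(J)}\right)^{\ell(n-1)}.\]
Thus $(4x)^{2\ell}=D^{1/(n-1)}\le(2e)^nx^{2\ell}$. This is impossible
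since $4^4>(2e)^3$, and the lemma is proved.
\bigskip

We turn to Theorem \ref{QT}. Fix $\eta\in(0,\theta/2)$ and put
$y=x^{1-\eta}$. By the condition on $\xi$ we have
$D^\xi\ll y^{\theta-\theta^3}$ if $\eta$ is small enough. We shall show
that $M>y$ for large $D$, which gives (\ref{many}) on taking
$\eta\le\ep$. Suppose then that $M\le y$.

Each ideal coprime to $\Delta_K$ is uniquely a positive integer times an
admissible ideal, so that
\[\sum_{I\;\mathrm{admissible}}N(I)^{-s}=\zeta(s)G(s)E(s),\qquad
E(s)=\frac{\prod_{P\mid\Delta_K}(1-N(P)^{-s})}
{\zeta(ns)\prod_{p\mid\Delta_K}(1-p^{-ns})}.\]
The products have $o(\log D)$ factors, whence $|E(s)|=D^{o(1)}$ uniformly
for $\re s\ge\tfrac34$. We write $s=1+w$ with $w=u+it$, and estimate the
tail
\[T(s)=\zeta(s)G(s)E(s)-
\sum_{\substack{I\;\mathrm{admissible}\\ N(I)\le x}}N(I)^{-s}\]
on the circle $|w|=\eta$.

When $u>0$ the tail is a convergent series over ideals of norm exceeding
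$x$. Since $\zeta_K(\sigma)\le\zeta(\sigma)^n$ for $\sigma>1$, we have
\begin{equation}\label{right}
|T(s)|\le e\,x^{-u}\zeta_K(1+u/\log x)\ll x^{-u}(u^{-1}\log x)^n.
\end{equation}

When $u<0$ we treat the two terms separately. By H\"older's inequality
the finite sum is at most
\[M^{|u|}\Big(\sum_{N(I)\le x}N(I)^{-1}\Big)^{1-|u|}\ll y^{|u|}(\log x)^n.\]
For the other term we consider $G(1+w)y^{w+\theta w^2}$ on the rectangle
$-\theta\le u\le0$, $|t|\le1$. On the right-hand edge it is
$O((\log D)^{n-1})$, because $L(1+it,\chi)\ll\log q$. On the other three
edges it is $O(1)$ by hypothesis, because
$\re(w+\theta w^2)\le-\theta+\theta^3$ there. The maximum principle now
gives $G(s)\ll y^{|u|+\theta t^2}(\log D)^{n-1}$ inside the rectangle.
Hence on the left half of our circle we have
\begin{equation}\label{left}
|T(s)|\le y^{|u|+\eta^2/2}D^{o(1)}.
\end{equation}

The function $wT(1+w)$ is regular for $|w|\le\eta$ and equals $G(1)E(1)$
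at $w=0$. By Jensen's inequality, $\log|G(1)E(1)|$ is at most the mean of
$\log|wT(1+w)|$ on the circle. Both $\max(u,0)$ and $\max(-u,0)$ have mean
$\eta/\pi$, while $\log|u|$ is integrable. It follows from (\ref{right})
and (\ref{left}) that
\begin{align*}
\log G(1)&\le-\frac{\eta}{\pi}\log x+
\Big(\frac{\eta}{\pi}+\frac{\eta^2}{4}\Big)\log y+o(\log D)\\
&\le-\Big(\frac1\pi-\frac14\Big)\eta^2\log x+o(\log D).
\end{align*}
Since $\pi<4$, we conclude that $G(1)$ is less than a fixed negative
power of $D$. For $n=2$ and large $D$ this contradicts Siegel's theorem,
that $L(1,\chi)\gg_\nu q^{-\nu}$ for every $\nu>0$. For $n=3$ it
contradicts the effective bound $|L(1,\chi)|\gg1/\log q$ for complex
characters. (See \cite[Theorems 11.14 and 11.4]{MV}.) This proves
Theorem \ref{QT}.
\bigskip

We remark that for the quadratic case of Theorem \ref{smooth} even
Jensen's inequality is unnecessary. One can use the hyperbola method, as
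is done for small prime residues in \cite{Pollack}, for example. Suppose
that (\ref{cs}) holds with $a<1/(2\ell)$, and put $z=(xD^a)^{1/2}$. The
number of all ideals of norm at most $x$ is then
\[\sum_{m\le z}\chi(m)\Big\lfloor\frac xm\Big\rfloor+
\sum_{k\le x/z}\big(S(x/k)-S(z)\big)
=xL(1,\chi)+O\big(z+x(D^a/z)^\theta\big),\]
which is $x^{1-o(1)}$ by Siegel's theorem. Only $O(x^{1-\ep}\log x)$ of
these ideals are divisible by an integer exceeding $x^\ep$. Each of the
others is the product of an integer up to $x^\ep$, one of $D^{o(1)}$
products of distinct ramified primes, and an admissible ideal. Thus
$M\ge x^{1-\ep-o(1)}$.

\section{Cubic Fields --- Proof of Theorem \ref{CT}}\label{CF}
From now on $K$ is cubic, $D$ is large, $\LL=\log D$, and all constants
are effective. We put $b(m)=1+\chi(m)+\overline\chi(m)$ if $K$ is cyclic,
and $b(m)=1-\chi(m)$ otherwise, so that $0\le b(m)\le3$. We call a prime
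$p\nmid D$ \emph{good} if $b(p)\ne0$.

The Frobenius element of a good prime $p$ is the identity in the cyclic
case and a transposition in the non-cyclic case. We may therefore select
one prime ideal of norm $p$ for each good $p$. Any product of the
selected ideals is admissible, even with repetitions. Hence $M$ is at
least the number of integers up to $x$ composed of good primes.

\begin{lemma}\label{products}
For each $\ep\in(0,1)$ there is an $A=A(\ep)\ge1$ such that (\ref{many})
holds whenever
\begin{equation}\label{mass}
\sum_{p\;\mathrm{good}}\frac{\log p}{p^{1+\delta}}\ge\frac1{15\delta},
\qquad\mbox{where}\quad\delta=\frac{A}{\log x}.
\end{equation}
\end{lemma}
To see this, call a positive integer $j$ \emph{rich} if $(e^{j-1},e^j]$
contains at least $e^j/j^3$ good primes. The intervals with $j$ not rich
contribute $O(1)$ in total to (\ref{mass}), and any one interval
contributes $O(e^{-\delta j})$, by Chebyshev's estimate. There is
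therefore an absolute constant $c\in(0,1)$ such that the set
\[\mathcal{J}=\{j\mbox{ rich}:\ c/\delta\le j\le1/(c\delta)\}\]
has at least $c/\delta$ elements for large $x$. Indeed, the sum would
otherwise be $O(1+(c+e^{-1/c})/\delta)$.

Suppose that $j_1,\ldots,j_k\in\mathcal{J}$, not necessarily distinct,
have sum $v\le\log x$. Then $k\le A/c$. On multiplying together one good
prime from each of the corresponding intervals we find that
\begin{equation}\label{count}
M\ge\frac1{k!}\prod_{i\le k}\frac{e^{j_i}}{j_i^3}\gg_A e^v(\log x)^{-3A/c}.
\end{equation}
We take $A=2/(c\ep)$, so that every $j\in\mathcal{J}$ is at most
$\tfrac12\ep\log x$. Repeating one such $j$ as often as possible gives
$v\ge(1-\tfrac12\ep)\log x$, and the lemma follows.
\bigskip

It remains to verify (\ref{mass}). We note that
$\delta\LL\le5\ell A$ for large $D$. For $1<\sigma\le2$ the partial
fraction formula for $L'/L$ (see Davenport \cite[Chapter 12]{Dav}) gives
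\begin{equation}\label{pf1}
\sum_\rho\re\frac1{\sigma-\rho}=
\re\frac{L'}{L}(\sigma,\chi)+\tfrac12\log q+O(1)\ll\frac1{\sigma-1}+\LL,
\end{equation}
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$.
Differentiating the partial fraction formula removes the term $\log q$, a
device familiar from \cite{LMO} for example, and yields
\begin{equation}\label{pf2}
\sum_{m=1}^\infty\frac{\chi(m)\Lambda(m)\log m}{m^\sigma}=
-\sum_\rho\frac1{(\sigma-\rho)^2}+O(1).
\end{equation}

Put $r=\vartheta/\LL$, so that $1/\LL\le r\le1$. If $|1-\rho|>r$ then
$|1+r-\rho|\le2|1-\rho|\le2|\sigma-\rho|$. Applying (\ref{pf1}) at the
point $1+r$, we see that
\[\sum_{|1-\rho|>r}\frac1{|\sigma-\rho|^2}\le
\sum_\rho\frac4{|1+r-\rho|^2}\le
\frac4r\sum_\rho\re\frac1{1+r-\rho}\ll\frac{\LL^2}{\vartheta}.\]
Any other zeros are real, and occur only when $b=1-\chi$. They contribute
negatively to (\ref{pf2}), which is in our favour. The sum in (\ref{pf2})
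with $\chi$ replaced by $1$ is $(\sigma-1)^{-2}+O(1)$, and so the choice
$\sigma=1+2\delta$ gives
\[\sum_{m=1}^\infty\frac{b(m)\Lambda(m)\log m}{m^{1+2\delta}}\ge
\frac1{4\delta^2}-O(\LL^2/\vartheta).\]
Proper prime powers and primes dividing $D$ contribute $O(\LL)$, which
the error term absorbs. If $\vartheta$ exceeds a suitable absolute
multiple of $\ell^2A^2$, we deduce that
\[3\sum_{p\;\mathrm{good}}\frac{(\log p)^2}{p^{1+2\delta}}\ge
\frac1{5\delta^2}.\]
Since $\delta\log p\le p^\delta$, this implies (\ref{mass}), and
Theorem \ref{CT} is proved.

\section{Proof of Theorem \ref{LT}}
If $K$ is cyclic then $G(s)\ll D^{2\xi}$ in the given region. Thus
Theorem \ref{QT} applies, with $\theta/2$ and $2\xi$ in place of $\theta$
and $\xi$, provided that $c_0\le1/30$. We may therefore suppose that
$\chi$ is real. We shall verify (\ref{mass}) directly, using the
following classical inequality of Landau (compare
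\cite[Section 3.9]{Titch}).
\begin{lemma}\label{disc}
Let $f(z)$ be regular for $|z|\le1$, with $|f(z)|\le e^H|f(0)|$ there. If
$f(z)\ne0$ for $\re z\ge0$, then $\re\{f'(0)/f(0)\}\ge-2H$.
\end{lemma}
For the proof, write $f(z)=g(z)\prod_a(z-a)/(1-\overline az)$, where $a$
runs over the zeros with $|a|<1$. Then $g$ has no zeros in the open disc,
and $|g(z)|\le e^H|g(0)|$. Hence $|g'(0)/g(0)|\le2H$ by the
Borel--Carath\'eodory inequality. Each remaining factor contributes
$\overline a(1-|a|^{-2})$ to $f'(0)/f(0)$, and this has positive real
part.

We apply the lemma to $f(z)=L(1+\delta+\theta z,\chi)$, where
$\delta=A/\log x$ as before. Since $|f(0)|\ge1/\zeta(1+\delta)$, we may
take $H=(\xi+o(1))\LL$. We recall that $\delta\LL\le5\ell A$. Thus if
$\xi\le\theta/(30\ell A)$ we have
\[\sum_{m=1}^\infty\frac{(1-\chi(m))\Lambda(m)}{m^{1+\delta}}\ge
\frac1\delta-O(1)-\frac{2H}{\theta}\ge\frac1{2\delta}\]
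for large $D$. Proper prime powers and primes dividing $D$ contribute
$o(\LL)$, so that (\ref{mass}) holds. Lemma \ref{products} now gives
Theorem \ref{LT} with $c_0=1/(30A(\ep))$, which is the form of the result
in \cite{HB}.
\bigskip

Finally we show that $A$ may be taken independent of $\ep$ in Lemma
\ref{products}, by choosing $j_1,\ldots,j_k$ more efficiently. This link
between products of primes and the postage stamp problem appears in work
of Granville, Koukoulopoulos and Matom\"aki \cite{GKM}. We use the
following result of Erd\H{o}s and Graham \cite{EG}. \emph{Given $m\ge2$
distinct positive integers up to $X$, with highest common factor $1$,
every integer exceeding $2X^2/m$ is a sum of them, repetitions being
allowed.}

The set $\mathcal{J}$ has at least $c/\delta$ elements, none exceeding
$1/(c\delta)$, so that its highest common factor $d$ is at most $c^{-2}$.
Applying the above result to $d^{-1}\mathcal{J}$, we see that every
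multiple of $d$ exceeding $2c^{-3}/\delta$ is a sum of elements of
$\mathcal{J}$. With $A=4c^{-3}$ this threshold is $\tfrac12\log x$. We may
then take $v\ge\log x-c^{-2}$ in (\ref{count}), whence
$M\gg x(\log x)^{-O(1)}$. This gives (\ref{many}) for every $\ep>0$, and
Theorem \ref{LT} follows with $c_0=c^3/120$.

\end{document}
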